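\documentclass[english]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\core}{\mathcal{C}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title{Time regularity on local Dirichlet spaces\\ from a single energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hou and Saloff-Coste proved that, on a symmetric regular local Dirichlet
space, a local weak solution of $(\partial_t+P)u=f$ has as many time
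derivatives as $f$. They assume the existence of suitable cut-off functions
and a weak $L^2$ Gaussian bound for the heat semigroup. We give a short proof
of their theorem, based on one energy estimate and mollification in time. The
proof makes no use of the semigroup and does not need the Gaussian bound,
which we recover as a consequence.
\end{abstract}

\section{Introduction}

Let $(\E,\F)$ be a symmetric regular local Dirichlet form with generator
$-P$. The solutions $H_tu_0=e^{-tP}u_0$ of the heat equation are smooth in
$t>0$ by the spectral theorem. A local weak solution $u$ comes with no such
formula. It is only known to lie locally in $L^2(I\to\F)$ and to satisfy an
integral identity. Its time derivative satisfies the same identity formally,
and the question is whether this derivative also has locally finite energy.

Hou and Saloff-Coste \cite[Theorem 4.1]{HS} gave a positive answer in a
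setting that includes divergence form operators with measurable coefficients,
fractals, and infinite dimensional tori. They require
\begin{itemize}
\item cut-off functions whose energy measures are controlled by the form;
\item decay of $H_t$ and its time derivatives between disjoint compact sets,
faster than any power of $t$ as $t\to0$ (a weak $L^2$ Gaussian bound).
\end{itemize}
We prove their theorem, with its general right-hand side $f$, from the first
hypothesis alone. For $f=0$ the result reads as follows.

\begin{theorem}
Suppose that $(\E,\F)$ has cut-off functions as in Assumption \ref{cutoff}.
If $u$ is a local weak solution of $(\partial_t+P)u=0$ on $I\times U$, then so
is $\partial_t^ku$ for every $k\ge1$.
\end{theorem}

The proof in \cite{HS}, the only one we know in this generality, regularizes
$u$ by means of the heat semigroup; see also the sequel \cite{HS2}. The
semigroup does not preserve supports, and the Gaussian bound serves to control
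the resulting error terms. We instead use the classical device of averaging in
time only (cf.\ \cite{LSU}). This preserves the equation exactly, so all that
is needed is an a priori bound on $\partial_tu$ for solutions that are already
smooth in time.

Bounds of this kind are well known in Euclidean space and on manifolds, see
e.g.\ \cite{LSU,CM}. Our argument is closest to that of Kim
\cite[Lemma 4.1]{Kim} for parabolic systems in $\mathbb R^n$. He tests the
equation with $\zeta^2\partial_tu$, where $\zeta$ is a cut-off function,
applies the Caccioppoli inequality to $\partial_tu$, and concludes by iterating
over nested cylinders. The iteration relies on quantitative bounds for the
cut-off functions, which we do not have. We avoid it by using a Caccioppoli
inequality in which the cut-off function survives on the right-hand side. That
the test function $\zeta^4u$ yields such an inequality on Dirichlet spaces was
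observed by Hou and Saloff-Coste themselves
\cite[Section 6.3, in particular Lemma 6.10]{HS}. They use it to estimate time
derivatives of ancient solutions, once their main theorem has shown that these
derivatives exist. The point of this note is that the order can be reversed:
such an inequality proves the main theorem. No result of \cite{HS} is used
below.

Section 2 fixes the notation. Section 3 states the hypothesis on cut-off
functions and derives the one lemma we need. The results are stated in
Section 4 and proved in Section 5. Section 6, which is not part of that proof,
deduces the Gaussian bound.

\section{Dirichlet spaces and local weak solutions}

\subsection{Dirichlet spaces}
Throughout, $X$ is a locally compact separable metric space, $m$ is a Radon
measure of full support, and $(\E,\F)$ is a symmetric regular local Dirichlet
form on $L^2(X,m)$. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner
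product and norm of $L^2(X,m)$. We set $\E(v)=\E(v,v)$ and give $\F$ the
Hilbert norm $(\E(v)+\|v\|^2)^{1/2}$.

We need only the following standard facts \cite[Sections 1.4 and 3.2]{FOT}.
The set $\core=\F\cap C_c(X)$ is an algebra and is dense in $\F$. For
$v,w\in\core$,
\[
\E(v,w)=\int_Xd\Gamma(v,w)+\int_Xvw\,d\kappa ,
\]
where $\kappa\ge0$ is the killing measure, and the energy measure $\Gamma$ is
symmetric and bilinear with $\Gamma(v):=\Gamma(v,v)\ge0$. For $v,w,z\in\core$
and bounded continuous $h$, we have the Leibniz rule and the Cauchy--Schwarz
inequality
\begin{gather*}
d\Gamma(vw,z)=v\,d\Gamma(w,z)+w\,d\Gamma(v,z),\\
2\left|\int_Xh\,d\Gamma(v,w)\right|\le\int_Xd\Gamma(v)+\int_Xh^2\,d\Gamma(w).
\end{gather*}

\subsection{Function spaces and local weak solutions}
The definitions are those of \cite[Section 2]{HS}. Let $I\subset\mathbb R$ be
an open interval and $U\subset X$ an open set. The elements of $\F$ with
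compact support in $U$ form the space $\F_c(U)$. A function $u$ on $I\times U$
is \emph{locally in} a given function space if, for all open $I'\Subset I$ and
$U'\Subset U$, it agrees a.e.\ on $I'\times U'$ with an element $u^\sharp$ of
that space. We call $u^\sharp$ a \emph{representative} of $u$ on $I'\times U'$.
We write $\F^k_\loc(I\times U)$ for the set of functions that are locally in
$W^{k,2}(I\to\F)$, where $W^{0,2}=L^2$.

\begin{definition}[local weak solution]
Let $f$ be locally in $L^2(I\times U)$. A function $u\in\F^0_\loc(I\times U)$
is a \emph{local weak solution} of $(\partial_t+P)u=f$ on $I\times U$ if
\begin{equation}\label{weak}
-\int_I\ip{u}{\partial_t\varphi}\,dt+\int_I\E(u,\varphi)\,dt
=\int_I\ip{f}{\varphi}\,dt
\end{equation}
for all $\varphi\in C_c^\infty(I\to\F)$ with compact support in $I\times U$.
\end{definition}

In \eqref{weak}, $u$ and $f$ stand for representatives on a cylinder containing
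the support of $\varphi$. By locality, their choice does not matter.

\section{Main hypothesis}

\subsection{Existence of cut-off functions}
Call $\eta\in\core$ \emph{admissible} if $0\le\eta\le1$ and there is a constant
$C_\eta\ge0$ such that
\begin{equation}\label{adm}
\int_Xv^2\,d\Gamma(\eta)\le\frac1{18}\int_X\eta^2\,d\Gamma(v)+C_\eta\|v\|^2
\qquad\text{for all }v\in\core .
\end{equation}

\begin{assumption}\label{cutoff}
For every open $V\subset X$ and every $x\in V$, some admissible function is
supported in $V$ and equals $1$ on a neighborhood of $x$.
\end{assumption}

\begin{remark}\label{compare}
This is implied by \cite[Assumption 3.1]{HS}. That assumption provides, for all
$V_1\Subset V_2$ in some topological basis and all $C_1\in(0,1)$, a constant
$C_2$ and a function $\eta\in\F\cap C(X)$ supported in $V_2$, with
$0\le\eta\le1$ and $\eta=1$ on $V_1$, such that
\[
\int_Xv^2\,d\Gamma(\eta)\le C_1\int_X\eta^2\,d\Gamma(v)
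+C_2\int_{\operatorname{supp}\eta}v^2\,dm\qquad\text{for all }v\in\F .
\]
It suffices to take $C_1=1/18$ and basis sets with
$x\in V_1\Subset V_2\Subset V$.
\end{remark}

\subsection{A weighted gradient inequality}
The next lemma is a variant of \cite[Lemmas 3.5, 3.7 and 6.10]{HS}. What
matters for us is the factor $\eta$ in the last term of \eqref{grad}.

\begin{lemma}\label{gradlemma}
Let $\eta$ be admissible. Then multiplication by $\eta$ is a bounded operator
on $\F$, and
\begin{equation}\label{grad}
\E(\eta^2v)\le2\,\E(v,\eta^4v)+9C_\eta\|\eta v\|^2
\qquad\text{for all }v\in\F .
\end{equation}
\end{lemma}

\begin{proof}
For $v\in\core$, the Leibniz rule, the Cauchy--Schwarz inequality and
\eqref{adm} give
\[
\E(\eta v)\le2\,\E(v)+2\int_Xv^2\,d\Gamma(\eta)\le3\,\E(v)+2C_\eta\|v\|^2 .
\]
As $\core$ is dense and $\F$ is complete, the first claim follows. Both sides
of \eqref{grad} are therefore continuous on $\F$, and we may assume
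$v\in\core$.

Put $E=\E(\eta^2v)$ and $A=\int_X\eta^2v^2\,d\Gamma(\eta)$. By the Leibniz rule,
\begin{align*}
d\Gamma(\eta^2v)&=d\Gamma(v,\eta^4v)+4\eta^2v^2\,d\Gamma(\eta),\\
\eta^2\,d\Gamma(\eta v)&=d\Gamma(\eta^2v)-2\eta v\,d\Gamma(\eta^2v,\eta)
+\eta^2v^2\,d\Gamma(\eta).
\end{align*}
The first identity gives $E=\E(v,\eta^4v)+4A$, the killing terms on the two
sides being equal. The second gives $\int_X\eta^2\,d\Gamma(\eta v)\le2E+2A$.
So \eqref{adm}, applied to $\eta v$, yields
$A\le\frac19(E+A)+C_\eta\|\eta v\|^2$, that is,
$8A\le E+9C_\eta\|\eta v\|^2$. Hence
\[
2E=2\,\E(v,\eta^4v)+8A\le2\,\E(v,\eta^4v)+E+9C_\eta\|\eta v\|^2 .\qedhere
\]
\end{proof}

\section{Statement of the results and idea of the proof}

\begin{theorem}\label{main}
Let $(\E,\F)$ be a symmetric regular local Dirichlet form satisfying
Assumption \ref{cutoff}. Let $n\ge0$, and let $f$ be locally in
$W^{n,2}(I\to L^2(U))$. Then every local weak solution $u$ of
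$(\partial_t+P)u=f$ on $I\times U$ belongs to $\F^n_\loc(I\times U)$.
\end{theorem}

\begin{corollary}\label{cor}
In the situation of Theorem \ref{main}, $\partial_t^ku$ is a local weak solution
of $(\partial_t+P)\partial_t^ku=\partial_t^kf$ on $I\times U$ for $1\le k\le n$.
\end{corollary}

By Remark \ref{compare}, these statements contain Theorem 4.1 and
Corollary 4.2 of \cite{HS}.

To see the idea, let $f=0$ and suppose that $u$ is smooth in time. Let $\zeta$
be a cut-off function in time and space, $N$ the $L^2$ norm of
$\zeta\partial_tu$, and $M$ the $L^2(I\to\F)$ norm of $\zeta^2\partial_tu$. The
equation for $u$ gives $N^2\le\|u\|_{L^2(I\to\F)}M$. The equation for
$\partial_tu$, combined with \eqref{grad}, gives $M^2\le KN^2$. Thus
$M\le K\|u\|_{L^2(I\to\F)}$.

\section{Proof of the main results}

\subsection{The energy estimate}

\begin{proposition}\label{apriori}
Let $J$ be a bounded open interval and $V\subset X$ an open set. Suppose that
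$v\in C^\infty(\overline J\to\F)$ and $g\in C^\infty(\overline J\to L^2(X))$
satisfy
\begin{equation}\label{strong}
\ip{\partial_tv(t)}{\phi}+\E(v(t),\phi)=\ip{g(t)}{\phi}
\qquad\text{for all }t\in J,\ \phi\in\F_c(V).
\end{equation}
Let $\zeta(t,x)=l(t)\eta(x)$, where $l\in C_c^\infty(J)$, $0\le l\le1$, and
$\eta$ is admissible and supported in $V$. Then, with
$K=1+9C_\eta+4\|l'\|_\infty$,
\[
\|\zeta^2\partial_tv\|_{L^2(J\to\F)}
\le K\bigl(\|v\|_{L^2(J\to\F)}+\|g\|_{L^2(J\times X)}\bigr)
+2\|\partial_tg\|_{L^2(J\times X)} .
\]
\end{proposition}

\begin{proof}
Put $w=\partial_tv$, $M=\|\zeta^2w\|_{L^2(J\to\F)}$ and
$N=\|\zeta w\|_{L^2(J\times X)}$. By Lemma \ref{gradlemma}, $M$ is finite, and
$\zeta^2w$ and $\zeta^4w$ lie in $\F_c(V)$ at each time. Taking $\phi=\zeta^2w$
in \eqref{strong} and integrating over $J$, we get
\begin{equation}\label{one}
N^2=\int_J\bigl(\ip{g}{\zeta^2w}-\E(v,\zeta^2w)\bigr)\,dt
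\le\bigl(\|v\|_{L^2(J\to\F)}+\|g\|_{L^2(J\times X)}\bigr)M .
\end{equation}
Next, differentiate \eqref{strong} in $t$ for fixed $\phi$, and then take
$\phi=\zeta^4w$. Since
$\ip{\partial_tw}{\zeta^4w}=\frac12l^4\frac{d}{dt}\|\eta^2w\|^2$, an integration
by parts gives
\begin{align*}
\int_J\E(w,\zeta^4w)\,dt
&=\int_J\ip{\partial_tg}{\zeta^4w}\,dt+2\int_Jl^3l'\,\|\eta^2w\|^2\,dt\\
&\le\|\partial_tg\|_{L^2(J\times X)}M+2\|l'\|_\infty N^2 .
\end{align*}
Applying \eqref{grad} to $l^2w$ at each time, we obtain
\begin{equation}\label{two}
M^2\le2\int_J\E(w,\zeta^4w)\,dt+(9C_\eta+1)N^2
\le2\|\partial_tg\|_{L^2(J\times X)}M+KN^2 .
\end{equation}
Insert \eqref{one} into \eqref{two} and, if $M\ne0$, divide by $M$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By definition, $u\in\F^0_\loc(I\times U)$. We assume that
$u\in\F^k_\loc(I\times U)$ for some $k<n$ and show that
$u\in\F^{k+1}_\loc(I\times U)$.

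Given $I'\Subset I$ and $U'\Subset U$, choose open intervals $J,J_1$ and an open
set $V$ with $I'\Subset J\Subset J_1\Subset I$ and $U'\Subset V\Subset U$. Fix
$l\in C_c^\infty(J)$ with $0\le l\le1$ and $l=1$ on $I'$. Let
$u^\sharp\in W^{k,2}(I\to\F)$ and $f^\sharp\in W^{n,2}(I\to L^2(X))$ be
representatives of $u$ and $f$ on $J_1\times V$, the latter extended by zero
outside $U$.

\medskip\noindent\emph{Step 1: mollification.}
Let $\rho_\epsilon$ be a standard mollifier on $\mathbb R$, supported in
$(-\epsilon,\epsilon)$, where $\epsilon<\operatorname{dist}(J,\partial J_1)$.
The time convolutions $u_\epsilon=\rho_\epsilon*u^\sharp$ and
$f_\epsilon=\rho_\epsilon*f^\sharp$ are smooth on $\overline J$. They are
bounded, uniformly in $\epsilon$, in $W^{k,2}(J\to\F)$ and
$W^{n,2}(J\to L^2(X))$ respectively. For $s\in J$ and $\phi\in\F_c(V)$,
equation \eqref{weak} with $\varphi(t)=\rho_\epsilon(s-t)\phi$ reads
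\[
\ip{\partial_su_\epsilon(s)}{\phi}+\E(u_\epsilon(s),\phi)
=\ip{f_\epsilon(s)}{\phi}.
\]
Differentiating $k$ times shows that $v=\partial_t^ku_\epsilon$ and
$g=\partial_t^kf_\epsilon$ satisfy \eqref{strong}.

Let $\eta$ be admissible and supported in $V$. Since $k+1\le n$,
Proposition \ref{apriori} bounds $l^2\eta^2\partial_t^{k+1}u_\epsilon$ in
$L^2(J\to\F)$, uniformly in $\epsilon$. Lemma \ref{gradlemma} does the same for
$\eta^2\partial_t^ju_\epsilon$ with $j\le k$. Hence $l^2\eta^2u_\epsilon$,
extended by zero outside $J$, is bounded in the Hilbert space
$W^{k+1,2}(I\to\F)$. It converges to $l^2\eta^2u^\sharp$ in $L^2(I\times X)$ as
$\epsilon\to0$. By weak compactness,
\begin{equation}\label{local}
l^2\eta^2u^\sharp\in W^{k+1,2}(I\to\F).
\end{equation}

\noindent\emph{Step 2: patching.}
By Assumption \ref{cutoff} and compactness, there are admissible functions
$\eta_1,\dots,\eta_r$, supported in $V$, such that the sets $\{\eta_i=1\}$ cover
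$\overline{U'}$. The function
\[
\Bigl(1-\prod_{i=1}^r(1-\eta_i^2)\Bigr)\,l^2u^\sharp
=\sum_{i=1}^r\Bigl(\prod_{j<i}(1-\eta_j^2)\Bigr)\,l^2\eta_i^2u^\sharp
\]
equals $u$ a.e.\ on $I'\times U'$. It belongs to $W^{k+1,2}(I\to\F)$ by
\eqref{local}, because multiplication by each $1-\eta_j^2$ is bounded on $\F$.
Thus $u\in\F^{k+1}_\loc(I\times U)$. \qed

\subsection{Proof of Corollary \ref{cor}}
By Theorem \ref{main}, $u$ has representatives in $W^{n,2}(I\to\F)$, so
$\partial_t^ku\in\F^0_\loc(I\times U)$. Write \eqref{weak} for such a
representative, with $(-1)^k\partial_t^k\varphi$ in place of $\varphi$. Since
$\ip{\cdot}{\cdot}$ and $\E$ are bounded bilinear forms on $L^2(X)$ and $\F$
respectively, we may integrate by parts $k$ times in each term. The result is
\eqref{weak} for $\partial_t^ku$ and $\partial_t^kf$. \qed

\section{The weak Gaussian bound as a consequence}

In \cite[Section 8.1]{HS}, the Gaussian hypothesis \cite[Assumption 3.8]{HS} is
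verified when the constants in Remark \ref{compare} obey a power law
$C_2=C(V_1,V_2)\,C_1^{-\alpha}$. Theorem \ref{main} shows that no relation
between these constants is needed. The argument is the familiar one by which
hypoellipticity forces a heat kernel to vanish to infinite order at $t=0$ away
from the diagonal.

\begin{corollary}
Suppose that Assumption \ref{cutoff} holds. Let $V_1,V_2\Subset X$ be open sets
with disjoint closures. Then, for all $a\ge0$ and all integers $k\ge0$,
\[
\lim_{t\to0^+}t^{-a}\,\|\partial_t^kH_t\|_{L^2(V_1)\to L^2(V_2)}=0 .
\]
\end{corollary}

\begin{proof}
Let $I=(-2,2)$ and $U=X\setminus\overline{V_1}$. For $h\in L^2(V_1)$, extended
by zero, put $u_h(t)=H_th$ if $t>0$ and $u_h(t)=0$ if $t\le0$. The spectral
theorem gives $\int_0^\infty\E(H_th)\,dt\le\frac12\|h\|^2$, so
$u_h\in L^2(I\to\F)$. For a test function $\varphi$ supported in $I\times U$,
the left-hand side of \eqref{weak} with $u=u_h$ equals
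\[
-\int_0^2\frac{d}{dt}\ip{H_th}{\varphi(t)}\,dt=\ip{h}{\varphi(0)}=0 .
\]
So $u_h$ is a local weak solution on $I\times U$ with $f=0$.

Fix an integer $n>k+a$. By Theorem \ref{main} and the embedding
$W^{n+1,2}\subset C^n$ in one variable, $h\mapsto u_h|_{[-1,1]\times V_2}$ maps
$L^2(V_1)$ into $C^n([-1,1]\to L^2(V_2))$. This linear map is continuous into
$L^2([-1,1]\times V_2)$, so its graph is closed and it has a finite norm $B$.
As $u_h$ vanishes for $t\le0$, Taylor's formula gives
$\|\partial_t^kH_th\|_{L^2(V_2)}\le B\,t^{n-k}\|h\|$ for $0<t\le1$.
\end{proof}

\end{document}
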